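\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\mcf}{\mathcal F}

\title{A short route to special points on intersections of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez-Gonz\'ales states that level $\ell$ linear subspaces are dense on every intersection of hypersurfaces of degree at most $n$, once the ambient dimension exceeds a polynomial of degree $2^{n-1}$. Applied to cones, this statement would give $\RD(D)=1$ for all $D\geq 2$, and we do not prove it in that form. We give a short, self-contained proof of a corrected theorem with the same degree bounds: existence holds for every intersection, and density holds once the dimension of the singular locus is taken into account. The polynomial is explicit, and only radicals are used, so no condition on $\ell$ is needed.
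\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The resolvent degree $\RD(n)$, due to Brauer \cite{Bra75} and Arnold--Shimura \cite{AS76}, counts the variables needed in the algebraic functions that solve the general equation of degree $n$. Hilbert predicted the values $\RD(6)=2$, $\RD(7)=3$ and $\RD(8)=4$. Reichstein and Scavia \cite{RS26} recently proved that $\RD(n)\leq n-2-\lfloor\sqrt{n-2}\rfloor$ for $n\geq5$, but, as they record, no $n$ with $\RD(n)>1$ is known.

Upper bounds have traditionally come from points on intersections of hypersurfaces over the \emph{level $\ell$ closure} $K^{(\ell)}$ of a field $K$. Say that $X\subseteq\Pb^N_K$ has \emph{type} $\bm=(m_1,\dots,m_n)$ if it is given by $m_i$ forms of degree $i$ for each $i$, and let $\mcf(j,X)$ be its variety of $j$-planes. Fix $n\geq2$, a field $k$ of characteristic $0$ or greater than $n$, and $\ell\geq\RD_k(n)$. The main theorem of G\'omez-Gonz\'ales \cite[Theorem~1.2]{GG25} asserts that some polynomial $q$ of total degree $2^{n-1}$ has the following property:
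\begin{equation}\label{eqn:star}\tag{$*$}
\begin{gathered}
\text{for every $K/k$ and every $X\subseteq\Pb^N_K$ of type $\bm$ with $N\geq q(j,\bm)$,}\\
\text{the $K^{(\ell)}$-points of $\mcf(j,X)$ are dense.}
\end{gathered}
\end{equation}
Adding unused variables raises $N$ without changing the arithmetic of $X$, and this has a drastic consequence.

\begin{proposition}[Appears as Proposition \ref{prop:cones}]
If \eqref{eqn:star} holds for some function $q$, then $\RD_k(D)\leq\ell$ for every $D$.
\end{proposition}

The case $n=2$, $\ell=1$, $k=\Cb$ of \eqref{eqn:star} would therefore refute all three of Hilbert's predictions. The argument for \eqref{eqn:star} in \cite[Section~3.1]{GG25} has a gap: it transfers density from the base and fibers of an incidence correspondence to the total space, which may have components that do not dominate the base. The same problem arose for solvable points in work of G\'omez-Gonz\'ales and Wolfson, whose revised paper proves, for $n\leq4$, existence for all $X$ and density for general $X$ \cite[Remark~1.3 and Theorem~1.4]{GGW}.

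We do not prove \eqref{eqn:star} as printed. We prove it under a hypothesis that is unchanged by adding unused variables. Let $\Sing X\subseteq X$ be the locus where the gradients of the given equations are linearly dependent, and put $\dim\emptyset=-1$.

\begin{theorem}[Appears as Theorem \ref{thm:body}]\label{thm:main}
For each $n\geq2$ there is an explicit $q\in\Qb[j,m_1,\dots,m_n]$, of total degree $2^{n-1}$, degree $2^{i-1}$ in $m_i$ and degree $2^{n-2}$ in $j$, with the following property. Let $k$ have characteristic $0$ or greater than $n$, let $K/k$ be any extension, let $\ell\geq1$, and let $X\subseteq\Pb^N_K$ have type $\bm$.
\begin{enumerate}
\item[(a)] If $N\geq q(j,\bm)$, then $\mcf(j,X)(K^{(\ell)})$ is non-empty.
\item[(b)] If $N\geq q(j,\bm)+1+\dim\Sing X$, then $\mcf(j,X)(K^{(\ell)})$ is dense in $\mcf(j,X)$.
\end{enumerate}
\end{theorem}

In particular, the conclusion of \eqref{eqn:star} holds for every smooth complete intersection of type $\bm$, hence for general $X$, and the assumption $\ell\geq\RD_k(n)$ is unnecessary. The degrees of $q$ are exactly those in \cite[Section~3.2]{GG25}. Its coefficients are larger than the ones produced there, and we make no claim about the numerical applications of that paper.

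The proof is an induction on one integer, the nested square
\[
p(\bm)=m_1+4\Big(m_2+4\big(m_3+\cdots+4m_n^2\big)^2\Big)^2,
\]
which drops whenever an equation is eliminated. There is thus no recursion to solve. The only geometric lemma of substance, Lemma \ref{lem:polar}, is a dimension count that serves for both points and planes. We never need to show that a variety is irreducible.

\medskip
Section \ref{sec:background} sets up types and polar systems. Section \ref{sec:special} proves Theorem \ref{thm:main}. Section \ref{sec:cones}, which is independent of the proof, treats cones.

\subsection{Attribution}
Eliminating one equation at a time along lines is Sylvester's obliteration \cite{Syl87}, developed in \cite{HS23,GGW,GG25}, whose notation for types we keep. The variant that diagonalizes the eliminated form comes from Brauer \cite{Bra45}, Leep--Schmidt \cite{LS83} and Wooley \cite{Woo98}; Lemma \ref{lem:exist} is their argument. The invariant $b$ below is a version of the Birch rank. Density of \emph{points} for systems of large rank, over infinite Brauer fields, is due to Bik--Draisma--Snowden \cite{BDS24}. Lampert \cite{Lam25} obtained it with bounds of degree $2^{n-1}$ by following the Birch rank through the diagonalization, and we adopt that strategy; his more general fields require a much longer argument. Lemma \ref{lem:polar} adapts to systems of forms two ideas that Beheshti and Riedl \cite[Sections~2 and~3]{BR21} use for a hypersurface in characteristic zero: choose a general flag in the plane, and compare terms of top degree. The cone obstruction for solvable points is credited in \cite[Remark~1.3]{GGW} to Alexeev and to Savitt, both using AI tools, and to a referee. Section \ref{sec:cones} transposes it to level $\ell$.

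\section{Background}\label{sec:background}

\subsection{Radicals and special points}

Fix $n\geq2$ and fields $k\subseteq K$ of characteristic $0$ or greater than $n$. A finite extension of $K$ has \emph{resolvent degree at most $\ell$} if it lies in a tower of finite extensions, each defined over a field of transcendence degree at most $\ell$ over $k$. The compositum of these extensions in $\bar K$ is $K^{(\ell)}$ \cite[Definition~6.1]{Rei25}, and $\RD_k(D)$ is the largest resolvent degree of an $S_D$-Galois extension of fields containing $k$.

Let $L$ be the smallest subfield of $\bar K$ containing $K$ over which $t^d-c$ splits for all $c\in L$ and $1\leq d\leq n$. A radical depends on one parameter, so $L\subseteq K^{(\ell)}$ for all $\ell\geq1$. The field $L$ is infinite, since finite fields of odd order have non-squares.

We identify varieties with their $\bar K$-points. From algebraic geometry we use only Krull's height theorem, Chevalley's constructibility theorem, the standard theorems on fiber dimension, and the openness of smooth morphisms in the following form.
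\begin{itemize}
\item[(O)] Let $E\subseteq B\times\Ab^e$ be cut out by equations whose gradients in the $\Ab^e$-variables are independent at $P\in E$. Then the projection to $B$ of any neighborhood of $P$ in $E$ contains a neighborhood of the image of $P$.
\end{itemize}

\subsection{Types}

For $\bm\in\Nb^n$ put $|\bm|=m_1+\dots+m_n$, and let $\be_d$ be the $d$th unit vector. For $j\geq0$ define $\bm^j$ by
\[
(\bm^j)_d=\sum_{i=d}^n\binom{j+i-d-1}{i-d}m_i .
\]
Thus $\bm^0=\bm$, $(\bm^1)_d=m_d+\dots+m_n$, and the entries of $\bm^j$ are non-decreasing in $j$.

\begin{definition}\label{def:q}
Set $u_n(\bm)=m_n$ and $u_i(\bm)=m_i+4u_{i+1}(\bm)^2$ for $i<n$. Put
\[
p(\bm)=u_1(\bm),\qquad q(j,\bm)=j+2p(\bm^j).
\]
\end{definition}

On $\Nb^n$ we have $u_i(\bm)\geq m_i+\dots+m_n$, so $p(\bm)\geq|\bm|$, and $p$ is strictly increasing in each entry.

The polynomial $q$ has the degrees claimed in Theorem \ref{thm:main}. Indeed, $(\bm^j)_d$ has non-negative coefficients, is linear in $m_d,\dots,m_n$, and has degree $n-d$ in $j$. Since $e\leq2^{e-1}$ for $e\geq1$, descending induction on $d<n$ shows that $u_d(\bm^j)$ has total degree $2^{n-d}$, degree $2^{n-d-1}$ in $j$, and degree $2^{i-d}$ in $m_i$ for $i\geq d$.

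\begin{lemma}\label{lem:count}
Let $\bm\neq0$ have $m_1=0$, and let $m_d$ be its last non-zero entry. Put $\bm'=\bm^1-\be_d$ and $R=|\bm^1|$. Then
\[
p(\bm)\geq2R\qquad\text{and}\qquad p(\bm)\geq p(\bm')+R+1 .
\]
\end{lemma}

\begin{proof}
Write $u_i=u_i(\bm)$ and $u_i'=u_i(\bm')$, so that $u_d'=u_d-1$. If $i<d$ and $u'_{i+1}\leq u_{i+1}-1$, then
\[
u_i'\leq m_i+u_{i+1}+4(u_{i+1}-1)^2=u_i-7u_{i+1}+4\leq u_i-3u_{i+1}\leq u_i-1 .
\]
By descending induction, $u_2'\leq u_2-1$ and $p(\bm')\leq p(\bm)-3u_2$. Moreover $R=|\bm'|+1\leq u_2+u_2'+1\leq2u_2$. Both claims follow, since $p(\bm)=4u_2^2$ and $u_2\geq1$.
\end{proof}

\subsection{Polar systems and varieties of $j$-planes}

Let $V=\bar K^{N+1}$. A \emph{system} is a list $f=(f_1,\dots,f_r)$ of forms on $V$ with assigned degrees $1\leq d_a\leq n$; zero forms are allowed. Its zero set is a cone $Z(f)\subseteq V$. Put
\[
S(f)=\{0\}\cup\{y\in Z(f)\mid\nabla f_1(y),\dots,\nabla f_r(y)\text{ are dependent}\},\qquad b(f)=\dim V-\dim S(f).
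\]
If $f$ defines $X\subseteq\Pb^N$, then $b(f)=N-\dim\Sing X$.

For $x=(x_0,\dots,x_{j-1})\in V^j$, write $t\cdot x=t_0x_0+\dots+t_{j-1}x_{j-1}$ and expand
\begin{equation}\label{eqn:taylor}
f_a(t\cdot x+y)=f_a(t\cdot x)+\sum_{\alpha\in\Nb^j,\ |\alpha|<d_a}t^\alpha f_{a,\alpha}(x;y).
\end{equation}
Here $f_{a,\alpha}$ is a form of degree $d_a-|\alpha|$ in $y$, and $f_{a,0}=f_a(y)$. These forms in $y$ make up the \emph{polar system} $f_x$. If $f$ has type $\bm$, then counting monomials shows that $f_x$ has type $\bm^j$.

Let $Z_j\subseteq V^{j+1}$ be the closed set of tuples whose span lies in $Z(f)$. We do not require the vectors to be independent. Thus $Z_0=Z(f)$, and by \eqref{eqn:taylor} the fiber of $Z_j\to Z_{j-1}$ over $x$ is $Z(f_x)$.

\begin{lemma}\label{lem:b}
Let $f=(f',g)$ be a system whose last form is $g$.
\begin{enumerate}
\item[(a)] We have $b(f')\geq b(f)-1$.
\item[(b)] If $g$ is a non-zero linear form with kernel $H$, then $b(f'|_H)=b(f)-1$.
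\item[(c)] For each $c$, the set of $x\in V^j$ with $b(f_x)\geq c$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $S(f')\cap Z(g)\subseteq S(f)$, and one form lowers the dimension of a cone by at most one. For (b), we have $S(f'|_H)=S(f)$. Part (c) is the upper semicontinuity of fiber dimension for the projective family formed by the $\Pb(S(f_x))$.
\end{proof}

\section{Special points via polar systems}\label{sec:special}

\subsection{Obliteration lemmas}

The basic step is as follows. Let $f=(f',g)$ have type $\bm$ with $m_1=0$, where $g$ has the largest degree $d$. For $x\in V$, let $h_x$ be the polar system $f_x$ with its member $g$ deleted. It has the type $\bm'$ of Lemma \ref{lem:count}. If $x\in Z(f')$ and $y\in Z(h_x)$, then \eqref{eqn:taylor} gives
\begin{equation}\label{eqn:step}
f'(tx+y)=0,\qquad g(tx+y)=t^dg(x)+g(y).
\end{equation}
So a single radical turns zeros of $f'$ and $h_x$ into a zero of $f$.

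\begin{lemma}[Existence of points]\label{lem:exist}
If $f$ is a system of type $\bm$ over $L$ and $\dim V>p(\bm)$, then $Z(f)$ has a non-zero $L$-point.
\end{lemma}

\begin{proof}
We induct on $p(\bm)$, the case $\bm=0$ being trivial. If $m_1>0$, restrict to a hyperplane over $L$ on which one of the linear forms vanishes, and discard that form. Both $\dim V$ and $p(\bm)$ drop by one.

If $m_1=0$, induction gives a non-zero $L$-point $x\in Z(f')$, and we may assume $g(x)\neq0$. Since $p(\bm')<p(\bm)$, induction also gives a non-zero $L$-point $y\in Z(h_x)$ in a coordinate hyperplane not containing $x$. Take $tx+y$ with $t^d=-g(y)/g(x)$.
\end{proof}

To obtain density, we run the same induction with $b(f)$ in place of $\dim V$. For this we need to control $b$ on polar systems.

\begin{lemma}[Singularities of polar systems]\label{lem:polar}
Let $f$ have type $\bm$, let $j\geq1$, and put $R=|\bm^j|$. Suppose $b(f)\geq2R$. Then every non-empty open $U\subseteq Z_j$ contains a point $(x,y)$ such that the $R$ forms of $f_x$ have independent gradients at $y$, and $b(f_x)\geq b(f)-R$.
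\end{lemma}

\begin{proof}
Put $s=\dim S(f)$, and let $\Sigma\subseteq Z_j$ be the closed set of $(x,y)$ for which the gradients of $f_x$ at $y$ are dependent. We first show:
\begin{equation}\label{eqn:claim}
\text{some dense open $\Sigma^\circ\subseteq\Sigma$ has all its fibers over $Z_{j-1}$ of dimension less than $s+R$.}
\end{equation}

Differentiating \eqref{eqn:taylor} in $y$ and homogenizing, we see that the gradients in question are the coefficients of the vector-valued forms
\[
G_a(t_0,\dots,t_j)=(\nabla f_a)(t\cdot x+t_jy)=\sum_{|\alpha|<d_a}t^\alpha t_j^{d_a-1-|\alpha|}\,\nabla_yf_{a,\alpha}(x;y).
\]
A \emph{relation} among them is thus a non-zero tuple $\lambda=(\lambda_a)$, where $\lambda_a$ is a linear functional on forms of degree $d_a-1$ in $t_0,\dots,t_j$, such that $\sum_a\lambda_a(G_a)=0$. Let $\delta$ be the largest $d_a$ with $\lambda_a\neq0$. Call $\lambda$ \emph{leading} if $\lambda_a(t_j^{\delta-1})\neq0$ for some $a$ with $d_a=\delta$.

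The irreducible group $\GL_{j+1}$ acts on $Z_j$ by linear changes of the tuple. This substitutes linearly in the variables of the $G_a$, and so carries relations to relations. By the assumption on the characteristic, the $(\delta-1)$st powers of linear forms span all forms of degree $\delta-1$. Hence a non-zero functional does not kill the power of a general linear form, and any relation becomes leading after a general substitution. The points admitting a leading relation are therefore dense in each orbit in $\Sigma$. They form a constructible set, which consequently contains a dense open subset $\Sigma^\circ$ of $\Sigma$.

Now fix $x$ and a leading $\lambda$. As an equation in $y$, the relation reads
\[
\sum_{d_a=\delta}\lambda_a(t_j^{\delta-1})\,\nabla f_a(y)+(\text{terms of degree less than $\delta-1$})=0 .
\]
Consider its solution set in $Z(f_x)\subseteq Z(f)$. At the points at infinity of this set, both $f$ and the displayed non-trivial combination of gradients vanish. These points lie in $\Pb(S(f))$, so the solution set has dimension at most $s$. Up to scalars, $\lambda$ varies in $\Pb^{R-1}$. This proves \eqref{eqn:claim}.

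Suppose that $U\subseteq\Sigma$. Then $U\cap\Sigma^\circ$ is non-empty and open in $Z_j$. By Krull's theorem its non-empty fibers have dimension at least $\dim V-R\geq s+R$, contradicting \eqref{eqn:claim}. So $U\setminus\Sigma$ is non-empty, and by (O) its image in $Z_{j-1}$ is open.

Finally, apply the theorem on fiber dimension to each component of $\Sigma$. Together with \eqref{eqn:claim}, it gives $\dim\Sigma_x<s+R$ for all $x$ in a dense open subset of $Z_{j-1}$. Choose $(x,y)\in U\setminus\Sigma$ above such an $x$. Since $S(f_x)=\Sigma_x\cup\{0\}$, we have $b(f_x)\geq b(f)-R$.
\end{proof}

\begin{lemma}[Density of points]\label{lem:dense}
If $f$ is a system of type $\bm$ over $L$ and $b(f)\geq p(\bm)$, then the $L$-points of $Z(f)$ are dense.
\end{lemma}

\begin{proof}
We induct on $p(\bm)$. The case $\bm=0$ holds because $L$ is infinite. If $m_1>0$, remove a linear form, using Lemma \ref{lem:b}(a) if it is zero and Lemma \ref{lem:b}(b) otherwise. This preserves $Z(f)$, lowers $p$ by one, and lowers $b$ by at most one.

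Suppose $m_1=0$, and put $R=|\bm^1|$. Let $U\subseteq Z(f)$ be non-empty and open, and set
\[
J=\{(x,y)\in Z(f')\times V\mid h_x(y)=0,\ g(x)+g(y)=0\}.
\]
By \eqref{eqn:step}, addition maps $J$ to $Z(f)$. Let $J_U$ be the preimage of $U$. The set $J$ contains $Z_1$, and $J_U\cap Z_1$ contains $U\times\{0\}$. Since $b(f)\geq2R$ by Lemma \ref{lem:count}, Lemma \ref{lem:polar} gives $(z,w)\in J_U\cap Z_1$ such that $f_z$ has independent gradients at $w$ and $b(f_z)\geq b(f)-R$.

The equations of $J$ have the same $y$-gradients as $f_x$. By (O) and Lemma \ref{lem:b}(c), there is an open neighborhood $W$ of $z$ in $Z(f')$ such that every $x\in W$ lies under a point of $J_U$ and satisfies $b(f_x)\geq b(f)-R$. The linear members of $f_z$ have gradients $\nabla f_a(z)$, so these vectors are independent. Hence $Z(f')$ is smooth at $z$, and $g$ does not vanish identically on $W$. Since $b(f')\geq p(\bm)-1\geq p(\bm-\be_d)$, induction gives an $L$-point $x\in W$ with $g(x)\neq0$.

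For this $x$, Lemmas \ref{lem:b}(a) and \ref{lem:count} give $b(h_x)\geq b(f)-R-1\geq p(\bm')$. By induction again, the $L$-points of $Z(h_x)$ are dense. On the variety
\[
\{(y,t)\in Z(h_x)\times\Ab^1\mid t^dg(x)+g(y)=0,\ t\neq0\}
\]
we have $x+y/t\in Z(f)$, by \eqref{eqn:step}. The open subset where $x+y/t\in U$ contains a point with $t=1$, because $x\in W$. As $dt^{d-1}g(x)\neq0$, its image in $Z(h_x)$ is open by (O), and so contains an $L$-point $y$. The corresponding $t$ satisfies $t^d=-g(y)/g(x)$, so it lies in $L$. Thus $x+y/t$ is an $L$-point of $U$.
\end{proof}

\subsection{Bounds for $j$-planes}

Since $L\subseteq K^{(\ell)}$, the next statement implies Theorem \ref{thm:main}.

\begin{theorem}\label{thm:body}
Let $X\subseteq\Pb^N_K$ have type $\bm$, and let $q$ be as in Definition \ref{def:q}.
\begin{enumerate}
\item[(a)] If $N\geq q(j,\bm)$, then $X$ contains a $j$-plane over $L$, and every plane of smaller dimension on $X$ defined over $L$ lies in such a $j$-plane.
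\item[(b)] If $N\geq q(j,\bm)+1+\dim\Sing X$, then $\mcf(j,X)(L)$ is dense in $\mcf(j,X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be the system defining $X$.

(a) Let $x$ be a tuple of $i$ independent vectors over $L$ whose span lies in $Z(f)$, where $0\leq i\leq j$. A complement over $L$ to this span has dimension $N+1-i>p(\bm^i)$. By Lemma \ref{lem:exist} it contains a non-zero $L$-point of $Z(f_x)$. Append this point to $x$ and repeat.

(b) For $0\leq i\leq j$ we have $b(f)\geq2p(\bm^i)\geq p(\bm^i)+|\bm^i|\geq2|\bm^i|$. We show by induction on $i$ that the $L$-points of $Z_i$ are dense. The case $i=0$ is Lemma \ref{lem:dense}.

Let $i\geq1$, and let $U\subseteq Z_i$ be non-empty and open. By Lemma \ref{lem:polar}, (O) and Lemma \ref{lem:b}(c), there is a non-empty open set of $x\in Z_{i-1}$ for which $U$ meets the fiber $Z(f_x)$ and $b(f_x)\geq b(f)-|\bm^i|\geq p(\bm^i)$. By induction we may take $x$ to be an $L$-point. Lemma \ref{lem:dense}, applied to $f_x$, then gives an $L$-point of $U$.

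The independent tuples form an open subset of $Z_j$. Taking spans maps this subset onto $\mcf(j,X)$ and sends $L$-points to $L$-points, which proves (b).
\end{proof}

\begin{remark}
The formulation in \cite[Section~3]{GG25} also asks that the forgetful maps between spaces of spanning tuples be dominant. Part (a), applied with $\bar K$ in place of $K$, shows that they are surjective for every $X$ with $N\geq q(j,\bm)$. We do not revisit the lower bounds on $N$ listed there.
\end{remark}

\section{Cones and $\RD(n)$}\label{sec:cones}

We end by showing what it would mean to delete the term $\dim\Sing X$ from Theorem \ref{thm:main}(b).

\begin{proposition}\label{prop:cones}
Fix $n\geq2$, $k$ and $\ell\geq1$. Then \eqref{eqn:star} holds for some function $q$ if and only if $K^{(\ell)}=\bar K$ for every $K/k$. In that case $\RD_k(D)\leq\ell$ for every $D$.
\end{proposition}

\begin{proof}
If $K^{(\ell)}=\bar K$, density is automatic. Conversely, assume \eqref{eqn:star}, and let $\varphi(t)=c_0+c_1t+\dots+c_et^e\in K[t]$ be irreducible of degree $e\geq2$. For $N\geq e$, define $X\subseteq\Pb^N_K$ by the linear form $c_0z_0+\dots+c_ez_e$ and the $2\times2$ minors of
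\[
\begin{pmatrix}z_0&z_1&\cdots&z_{e-1}\\ z_1&z_2&\cdots&z_e\end{pmatrix}.
\]
Its type $\big(1,\binom e2,0,\dots,0\big)$ does not depend on $N$. The open subset $z_0\neq0$ consists of the points $(1:\theta:\cdots:\theta^e:z_{e+1}:\cdots:z_N)$ with $\varphi(\theta)=0$, so it is non-empty. For large $N$, the case $j=0$ of \eqref{eqn:star} gives it a $K^{(\ell)}$-point, and so $\varphi$ has a root in $K^{(\ell)}$. The definition of $K^{(\ell)}$ is invariant under conjugation over $K$, so $K^{(\ell)}/K$ is normal. Hence $K^{(\ell)}=\bar K$.

Every finite extension of $K$ then lies in a compositum of finitely many extensions of resolvent degree at most $\ell$. Stacking their towers shows that it has resolvent degree at most $\ell$ as well.
\end{proof}

\end{document}
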